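\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Algd}{\mathrm{Algd}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\Dop}{\simp^{\mathrm{op}}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\uC}{\mathcal{C}}
\newcommand{\uD}{\mathcal{D}}
\newcommand{\uK}{\mathcal{K}}
\newcommand{\uO}{\mathcal{O}}
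\newcommand{\uU}{\mathcal{U}}
\newcommand{\uV}{\mathcal{V}}
\newcommand{\uW}{\mathcal{W}}
\newcommand{\eA}{\mathsf{A}}
\newcommand{\eB}{\mathsf{B}}
\newcommand{\eG}{\mathsf{G}}
\newcommand{\eH}{\mathsf{H}}
\newcommand{\eT}{\mathsf{T}}

\title{A short proof that the tensor product of\\
enriched $\infty$-categories preserves colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof, in full generality, of Haugseng's theorem that
  the tensor product of enriched $\infty$-categories preserves colimits
  in each variable. A bar resolution of the Hom objects reduces the
  theorem to enrichment in presheaves on monoidal $\infty$-groupoids.
  There it can be checked on underlying Segal spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A monoidal functor $F \colon \uV \times \uW \to \uU$ lets us multiply a
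$\uV$-category $\eA$ by a $\uW$-category $\eB$. The result is a
$\uU$-category $\eA \otimes_F \eB$ whose objects are pairs, with
\begin{equation}\label{eq:homs}
  (\eA \otimes_F \eB)((x,y),(x',y')) \simeq F(\eA(x,x'),\eB(y,y')).
\end{equation}
If $\uV$ is symmetric monoidal and $F$ is its multiplication, this is
the usual tensor product of $\uV$-categories.

Gepner and Haugseng \cite{GH} carried out this construction for
$\infty$-categories, both on the $\infty$-category $\Algd(\uV)$ of
algebroids (or categorical algebras) and on its localization
$\Cat(\uV)$ of enriched $\infty$-categories. Their argument for its
compatibility with colimits contained an error, which Haugseng
identified and repaired in \cite{Hau}. To state his result, call a
monoidal $\infty$-category \emph{cocompletely monoidal} if it has small
colimits and its tensor product preserves them in each variable. Call a
functor $\uV \times \uW \to \uU$ between such $\infty$-categories
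\emph{bilinear} if it is monoidal and preserves small colimits in each
variable.

\begin{thm}[Haugseng]\label{thm:main}
  Let $\uV$, $\uW$ and $\uU$ be cocompletely monoidal
  $\infty$-categories, and let $F \colon \uV \times \uW \to \uU$ be
  bilinear. Then the following functors preserve small colimits in each
  variable:
  \begin{enumerate}
  \item[(i)] the tensor product
    $\otimes_F \colon \Algd(\uV) \times \Algd(\uW) \to \Algd(\uU)$;
  \item[(ii)] the functor $\Cat(\uV) \times \Cat(\uW) \to \Cat(\uU)$
    that takes $(\eA,\eB)$ to the completion of $\eA \otimes_F \eB$.
  \end{enumerate}
\end{thm}

The universal case is the canonical functor to the cocomplete tensor
product $\uV \otimes \uW$. Neither presentability nor local smallness is
assumed.

The proof in \cite{Hau} replaces algebroids in a presheaf
$\infty$-category by Segal presheaves, compares the tensor products of
the two models, and studies inner anodyne maps of Segal presheaves. It
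then extends the result across localizations and, by a change of
universe, to the cocomplete case. Reutter and Zetto \cite{RZ} found a
second proof for presentably monoidal $\infty$-categories. They use a
monadicity theorem to identify algebroids with marked presentable module
categories, where compatibility with colimits is easy, and then compare
the resulting tensor product with that of \cite{GH}. In related work,
Heine \cite{Hei} describes the internal Hom in Lurie's model of
enrichment.

Our aim is to prove Theorem~\ref{thm:main} directly on algebroids. The
argument rests on three observations:
\begin{itemize}
\item If $M$ is a monoidal $\infty$-\emph{groupoid}, the colimit functor
  $\PSh(M) \to \Spc$ is monoidal, preserves colimits, and is
  \emph{conservative}. For enrichment in such $\infty$-categories the
  theorem therefore reduces to the cartesian closedness of Segal spaces.
\item Every small diagram of algebroids has a simplicial resolution
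  that leaves the spaces of objects unchanged, and each of whose terms
  is pushed forward from some $\PSh(M)$.
\item Such resolutions are computed on Hom objects, so by
  \eqref{eq:homs} the tensor product preserves them.
\end{itemize}
The only combinatorics left is the decomposition of the prism
$\Delta^n \times \Delta^1$ into simplices.

The individual tools are familiar. The case of Segal spaces is due to
Rezk \cite{Rezk}, and we include its proof. Resolving algebras by free
ones is a standard device \cite[\S 3.2.3]{HA}, which also appears in the
original argument of \cite[\S 3.6]{GH}. Here we resolve the Hom objects
instead, by a monoidal form of the simplicial replacement of Bousfield
and Kan \cite{BK}. The use of Day convolution and the passage from (i)
to (ii) follow \cite{GH} and \cite{Hau}, but no result of \cite{Hau},
\cite{RZ} or \cite{Hei} is used.

\subsection*{Overview}
The definitions and the background results we need are collected in
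\S\ref{sec:algd}. We treat presheaves on $\infty$-groupoids in
\S\ref{sec:gpd}, construct the resolutions in \S\ref{sec:res}, and
combine the two in \S\ref{sec:gen} to prove the theorem.

\subsection*{Notation}
The $\infty$-category of small spaces is $\Spc$, and
$\PSh(\uC) := \Fun(\uC^{\mathrm{op}},\Spc)$. Other $\infty$-categories
may be large, and colimits are small unless we say otherwise. Monoidal
functors are strong monoidal unless they are called lax. A
\emph{realization} is a colimit indexed by $\Dop$. We repeatedly use
that a conservative, colimit-preserving functor out of a cocomplete
$\infty$-category detects colimit diagrams.

\section{Algebroids and their tensor product}\label{sec:algd}

In this section we recall what we need from \cite{GH} and \cite{HA}.

\begin{defn}
  For $X \in \Spc$, let $\Dop_X \to \Dop$ be the left fibration
  classified by $[n] \mapsto X^{n+1}$. An \emph{algebroid} in a monoidal
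  $\infty$-category $\uV$ with space of objects $X$ is a functor
  $\eA \colon \Dop_X \to \uV^{\otimes}$ over $\Dop$ that sends morphisms
  over inert maps to cocartesian morphisms. These form an
  $\infty$-category $\Algd_X(\uV)$, and
  \[ \ob \colon \Algd(\uV) \to \Spc \]
  is the cartesian fibration classified by $X \mapsto \Algd_X(\uV)$. The
  \emph{Hom objects} $\eA(x,x') \in \uV$ are the values of $\eA$ over
  $[1]$.
\end{defn}

A map of algebroids is an equivalence if and only if it is one on spaces
of objects and on all Hom objects. Composition with a lax monoidal
functor $L \colon \uV \to \uV'$ gives a functor
$L_* \colon \Algd(\uV) \to \Algd(\uV')$ over $\Spc$, which applies $L$
to Hom objects. This construction is functorial in monoidal natural
transformations of $L$.

\begin{defn}
  The \emph{external product} of $\eA \in \Algd_X(\uV)$ and
  $\eB \in \Algd_Y(\uW)$ is the algebroid
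  \[ \eA \boxtimes \eB \colon \Dop_{X \times Y} \simeq
     \Dop_X \times_{\Dop} \Dop_Y \longrightarrow
     \uV^{\otimes} \times_{\Dop} \uW^{\otimes} \simeq
     (\uV \times \uW)^{\otimes}. \]
  For a monoidal functor $F \colon \uV \times \uW \to \uU$ we put
  $\eA \otimes_F \eB := F_*(\eA \boxtimes \eB)$.
\end{defn}

The definition gives \eqref{eq:homs}, as well as natural equivalences
\begin{equation}\label{eq:nat}
  G_*(\eA \otimes_F \eB) \simeq \eA \otimes_{GF} \eB, \qquad
  L_*\eG \otimes_F L'_*\eH \simeq \eG \otimes_{F(L \times L')} \eH
\end{equation}
for monoidal functors $G$ out of $\uU$, $L$ into $\uV$, and $L'$ into
$\uW$.

The following facts about algebroids do not involve the external
product, and are unaffected by the error in \cite{GH}.

\begin{propn}[Gepner--Haugseng]\label{prop:GH}
  Let $\uV$ and $\uV'$ be cocompletely monoidal.
  \begin{enumerate}
  \item[(a)] $\Algd(\uV)$ is cocomplete. If $L \colon \uV \to \uV'$ is
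    monoidal and preserves colimits, then $L_*$ preserves colimits. In
    particular (take $\uV' = *$), so does $\ob$.
  \item[(b)] The fibre $\Algd_X(\uV)$ has realizations. An augmented
    simplicial object in it is a colimit diagram if and only if it is
    one on all Hom objects.
  \item[(c)] $\Algd(\Spc)$ is equivalent to the full subcategory of
    $\PSh(\simp)$ spanned by the Segal spaces.
  \end{enumerate}
\end{propn}

For (a) see \cite[\S\S 3.6, 4.3]{GH}, in particular Propositions 3.6.10
and 4.3.14. Part (b) is the usual description of sifted colimits of
algebras \cite[Corollary A.5.4]{GH}, and (c) is proved in
\cite[\S 4.4]{GH}. We also use the universal property of Day
convolution.

\begin{propn}[{Lurie \cite[\S 4.8.1]{HA}}]\label{prop:day}
  Let $\uC$ and $\uD$ be small monoidal $\infty$-categories. Day
  convolution makes $\PSh(\uC)$ cocompletely monoidal and the Yoneda
  embedding $y$ monoidal. For cocompletely monoidal $\uU$, restriction
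  along Yoneda embeddings identifies
  \begin{enumerate}
  \item[(a)] colimit-preserving monoidal functors $\PSh(\uC) \to \uU$
    with monoidal functors $\uC \to \uU$;
  \item[(b)] bilinear functors $\PSh(\uC) \times \PSh(\uD) \to \uU$ with
    monoidal functors $\uC \times \uD \to \uU$.
  \end{enumerate}
\end{propn}

\section{Tensor products and colimits: the groupoid case}\label{sec:gpd}

In this section we prove Theorem~\ref{thm:main}(i) when $\uV$ and $\uW$
are presheaves on monoidal $\infty$-groupoids. We begin with Segal
spaces, which are the objects of $\PSh(\simp)$ that are local for the
spine inclusions $\Delta^n_{\Seg} \to \Delta^n$.

\begin{propn}[{Rezk \cite[Theorem 7.1]{Rezk}}]\label{prop:rezk}
  The product of Segal spaces preserves colimits in each variable.
\end{propn}

\begin{proof}
  It suffices to show that the exponential $X^Y$ in $\PSh(\simp)$ is a
  Segal space whenever $X$ is, since $(-)^Y$ is then right adjoint to
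  $- \times Y$ on Segal spaces. Now $Y$ is a colimit of simplices, and
  $\Delta^m$ is a retract of $(\Delta^1)^m$. As Segal spaces are closed
  under limits and retracts, we may assume $Y = \Delta^1$. So we must
  show that $\Delta^n_{\Seg} \times \Delta^1 \to \Delta^n \times \Delta^1$
  is a \emph{Segal equivalence}, meaning that every Segal space is local
  for it.

  For a simplicial subset $Z \subseteq \Delta^n \times \Delta^1$ put
  $Z' := Z \cap (\Delta^n_{\Seg} \times \Delta^1)$, and call $Z$
  \emph{good} if $Z' \to Z$ is a Segal equivalence. If $Z_1$, $Z_2$ and
  $Z_1 \cap Z_2$ are good, then so is $Z_1 \cup Z_2$, because such
  unions are pushouts in $\PSh(\simp)$. The prism is the union of the
  simplices
  \[ \sigma_i = \langle (0,0),\dots,(i,0),(i,1),\dots,(n,1) \rangle,
     \qquad 0 \le i \le n, \]
  and for $i \geq 1$ the simplex $\sigma_i$ meets
  $\sigma_0 \cup \dots \cup \sigma_{i-1}$ in
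  \[ \tau_i = \langle (0,0),\dots,(i-1,0),(i,1),\dots,(n,1) \rangle. \]
  Here $\tau_i'$ is the spine of $\tau_i$, so $\tau_i$ is good. Next,
  $\sigma_i'$ is obtained from the spine of $\sigma_i$ by attaching the
  triangles $\langle (i-1,0),(i,0),(i,1) \rangle$ (if $i>0$) and
  $\langle (i,0),(i,1),(i+1,1) \rangle$ (if $i<n$) along their own
  spines. So $\sigma_i$ is good by the 2-out-of-3 property. By induction
  on $i$, the prism is good.
\end{proof}

\begin{cor}\label{cor:spaces}
  Theorem~\ref{thm:main}(i) holds for the bilinear functor
  $\times \colon \Spc \times \Spc \to \Spc$.
\end{cor}

\begin{proof}
  By Propositions \ref{prop:GH}(c) and \ref{prop:rezk}, it is enough to
  identify $\otimes_{\times}$ with the cartesian product of
  $\Algd(\Spc)$. The projections in $\Spc$ are monoidal transformations,
  so they give natural maps
  $\eA \leftarrow \eA \otimes_{\times} \eB \to \eB$. Let $\eT$ be an
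  algebroid with space of objects $Z$. On the fibres over
  $(f,g) \colon Z \to \ob\eA \times \ob\eB$, the map
  \[ \Map(\eT,\eA \otimes_{\times} \eB) \to
     \Map(\eT,\eA) \times \Map(\eT,\eB) \]
  is induced by
  $(f,g)^*(\eA \otimes_{\times} \eB) \to f^*\eA \times g^*\eB$ in
  $\Algd_Z(\Spc)$. The latter is an equivalence by \eqref{eq:homs},
  since products in $\Algd_Z(\Spc)$ are computed on Hom objects.
\end{proof}

\begin{propn}\label{prop:gpd}
  Let $M$ and $N$ be small monoidal $\infty$-groupoids. Then
  Theorem~\ref{thm:main}(i) holds for every bilinear functor
  $F \colon \PSh(M) \times \PSh(N) \to \uU$.
\end{propn}

\begin{proof}
  Let $\mu \colon \PSh(M) \times \PSh(N) \to \PSh(M \times N)$ be the
  bilinear extension of the Yoneda embedding of $M \times N$. By
  Proposition~\ref{prop:day} we have $F \simeq G\mu$ for a
  colimit-preserving monoidal functor $G$. By \eqref{eq:nat} and
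  Proposition~\ref{prop:GH}(a), we may therefore assume $F = \mu$.

  Let $\varepsilon_M \colon \PSh(M) \to \Spc$ be the colimit-preserving
  monoidal extension of $M \to * \to \Spc$. Since $M$ is an
  $\infty$-groupoid, this is the forgetful functor
  $\PSh(M) \simeq \Spc_{/M} \to \Spc$, which is conservative. Hence
  $\varepsilon_{M,*}$ is conservative, and it preserves colimits by
  Proposition~\ref{prop:GH}(a). The same holds for $N$ and $M \times N$.

  The square of monoidal functors
  \[
    \begin{tikzcd}
      \PSh(M) \times \PSh(N) \arrow[r,"\mu"]
        \arrow[d,"\varepsilon_M \times \varepsilon_N"'] &
      \PSh(M \times N) \arrow[d,"\varepsilon_{M \times N}"] \\
      \Spc \times \Spc \arrow[r,"\times"] & \Spc
    \end{tikzcd}
  \]
  commutes by Proposition~\ref{prop:day}(b), as both composites are
  bilinear and restrict to $M \times N \to * \to \Spc$. So
  \eqref{eq:nat} gives a natural equivalence
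  \[ \varepsilon_{M \times N,*}(\eA \otimes_{\mu} \eB) \simeq
     \varepsilon_{M,*}\eA \otimes_{\times} \varepsilon_{N,*}\eB. \]
  The right-hand side preserves colimits in $\eA$ and in $\eB$ by
  Corollary~\ref{cor:spaces}, and $\varepsilon_{M \times N,*}$ detects
  colimits.
\end{proof}

\section{Resolutions of algebroids}\label{sec:res}

In this section we resolve an arbitrary diagram of algebroids by
diagrams to which Proposition~\ref{prop:gpd} applies. Throughout, $\uV$,
$\uW$ and $\uU$ are cocompletely monoidal.

\begin{defn}
  An augmented simplicial object $\eA_{\bullet} = (\eA_n)_{n \geq -1}$
  in $\Algd(\uV)$ is a \emph{resolution} (of $\eA_{-1}$) if it is a
  colimit diagram and $\ob$ takes all of its structure maps to
  equivalences. By the second condition we can regard it as a diagram in
  the fibre over $\ob \eA_{-1}$.
\end{defn}

\begin{lemma}\label{lem:res}\leavevmode
  \begin{enumerate}
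  \item[(a)] An augmented simplicial object $\eA_{\bullet}$ in
    $\Algd_X(\uV)$ is a resolution if and only if $\eA_{\bullet}(x,x')$
    is a colimit diagram in $\uV$ for all $x,x' \in X$.
  \item[(b)] A levelwise colimit of resolutions is a resolution.
  \item[(c)] If $F \colon \uV \times \uW \to \uU$ is bilinear and
    $\eA_{\bullet}$, $\eB_{\bullet}$ are resolutions, then the levelwise
    tensor product $\eA_{\bullet} \otimes_F \eB_{\bullet}$ is a
    resolution.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), by Proposition~\ref{prop:GH}(b) it is enough to show that the
  conservative functor $\Algd_X(\uV) \to \Algd(\uV)$ preserves
  realizations, since it then also detects them. Let $\eA_{\bullet}$ be
  a colimit diagram in the fibre, and let $\eT \in \Algd(\uV)$. As
  $\simp$ is weakly contractible, the map
  $\Map(\eA_{-1},\eT) \to \lim_{[n] \in \simp} \Map(\eA_n,\eT)$ lies
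  over $\Map(X,\ob\eT)$. Its fibre over $f$ is the equivalence
  \[ \Map_{\Algd_X(\uV)}(\eA_{-1},f^*\eT) \to
     \lim_{[n] \in \simp} \Map_{\Algd_X(\uV)}(\eA_n,f^*\eT). \]

  Part (b) holds because colimits commute with each other and with
  $\ob$. Part (c) follows from (a) and \eqref{eq:homs}: since $\Dop$ is
  sifted, $F$ preserves realizations in both variables jointly.
\end{proof}

Before constructing resolutions, we dispose of the question of size.

\begin{lemma}\label{lem:small}
  Every small diagram $\eA \colon \uK \to \Algd(\uV)$ lifts along
  $i_* \colon \Algd(\uC) \to \Algd(\uV)$ for some monoidal functor
  $i \colon \uC \to \uV$ with $\uC$ small.
\end{lemma}

\begin{proof}
  If $\uV$ is locally small, take the full monoidal subcategory
  generated by the Hom objects of all the $\eA_k$.

  In general, let $\kappa$ be the inaccessible cardinal for which
  ``small'' means ``$\kappa$-small''. The $\infty$-category of large
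  monoidal $\infty$-categories is compactly generated, by the free ones
  on $[0]$ and $[1]$. So $\uV$ is a (large) $\kappa$-filtered colimit of
  $\kappa$-compact objects $\uC_{\alpha}$, and these are small. For
  $X \in \Spc$, an object of $\Algd_X(\uV)$ is a functor out of the small
  $\infty$-category $\Dop_X$, subject to a small set of conditions
  asking that certain maps be invertible. Hence
  $\Algd_X(\uV) \simeq \colim_{\alpha} \Algd_X(\uC_{\alpha})$.
  Unstraightening commutes with filtered colimits, so
  $\Algd(\uV) \simeq \colim_{\alpha} \Algd(\uC_{\alpha})$. As $\uK$ is
  small, $\eA$ factors through some $\Algd(\uC_{\alpha})$.
\end{proof}

\begin{propn}\label{prop:bar}
  For every small diagram $\eA \colon \uK \to \Algd(\uV)$ there are
  \begin{itemize}
  \item a small monoidal $\infty$-groupoid $M$ and a colimit-preserving
    monoidal functor $L \colon \PSh(M) \to \uV$, and
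  \item resolutions $\eA_{k,\bullet}$ of $\eA_k$, functorial in
    $k \in \uK$,
  \end{itemize}
  such that for each $n \geq 0$ the diagram $k \mapsto \eA_{k,n}$ lifts
  along $L_* \colon \Algd(\PSh(M)) \to \Algd(\uV)$.
\end{propn}

\begin{proof}
  Write $\eA \simeq i_*\eA'$ with $i \colon \uC \to \uV$ as in
  Lemma~\ref{lem:small}. Let $j \colon M := \uC^{\simeq} \to \uC$ be the
  inclusion of the underlying monoidal $\infty$-groupoid. By
  Proposition~\ref{prop:day}(a), $yj$ and $i$ extend to
  colimit-preserving monoidal functors
  \[ \PSh(M) \xrightarrow{\;j_!\;} \PSh(\uC)
     \xrightarrow{\;\lambda\;} \uV, \]
  and we set $L := \lambda j_!$.

  The right adjoint of $j_!$ is the restriction functor $j^*$. Like any
  right adjoint of a monoidal functor it is lax monoidal, with monoidal
  unit and counit \cite[Corollary 7.3.2.7]{HA}. The bar construction
  $(j_!j^*)^{\bullet+1}$ is therefore an augmented simplicial object in
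  lax monoidal endofunctors of $\PSh(\uC)$, with the identity in degree
  $-1$. Its value at any presheaf is a colimit diagram. Indeed, this
  value becomes split after applying $j^*$, and $j^*$ preserves colimits
  and is conservative, because $j$ is essentially surjective.

  It follows that
  \[ Q_{\bullet} := \lambda \, (j_!j^*)^{\bullet+1} \, y \]
  is an augmented simplicial object in lax monoidal functors
  $\uC \to \uV$, with $Q_{-1} \simeq i$, whose value at each $c \in \uC$
  is a colimit diagram. By Lemma~\ref{lem:res}(a),
  $\eA_{k,\bullet} := (Q_{\bullet})_*\eA'_k$ is a resolution of $\eA_k$.
  For $n \geq 0$, the functor $Q_n$ is the composite of the lax monoidal
  functor $j^*(j_!j^*)^n y \colon \uC \to \PSh(M)$ with $L$, and this
  gives the required lift.
\end{proof}

\begin{remark}
  Explicitly, $Q_n(c)$ is the colimit of $i(c_0)$ over the space of
  chains $c_0 \to \dots \to c_n \to c$ in $\uC$. So $Q_{\bullet}(c)$ is
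  the simplicial replacement of the colimit
  $i(c) \simeq \colim_{c_0 \in \uC_{/c}} i(c_0)$. The face map that
  drops $c_0$ does not in general come from $\PSh(M)$. This does no
  harm, since we only use the lifts one degree at a time.
\end{remark}

\section{Tensor products and colimits: the general case}\label{sec:gen}

We can now prove the theorem. By symmetry it is enough to consider the
first variable.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  Let $\eA \colon \uK \to \Algd(\uV)$ be a small diagram and let
  $\eB \in \Algd(\uW)$. Applying Proposition~\ref{prop:bar} to $\eA$ and
  to $\eB$, we get functors $L \colon \PSh(M) \to \uV$ and
  $L' \colon \PSh(N) \to \uW$ and resolutions $\eA_{k,\bullet}$ and
  $\eB_{\bullet}$. Consider the canonical map of augmented simplicial
  algebroids
  \[ \theta_{\bullet} \colon
     \colim_k \, (\eA_{k,\bullet} \otimes_F \eB_{\bullet})
     \longrightarrow
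     \bigl(\colim_k \eA_{k,\bullet}\bigr) \otimes_F \eB_{\bullet}. \]
  We want $\theta_{-1}$ to be an equivalence. By
  Lemma~\ref{lem:res}(b,c), the source and the target of
  $\theta_{\bullet}$ are both resolutions. So it suffices to show that
  $\theta_n$ is an equivalence for each $n \geq 0$.

  Fix $n \geq 0$, and write $\eA_{k,n} \simeq L_*\eG_k$ and
  $\eB_n \simeq L'_*\eH$, for a diagram
  $\eG \colon \uK \to \Algd(\PSh(M))$ and an object
  $\eH \in \Algd(\PSh(N))$. The functor $F' := F(L \times L')$ is
  bilinear. Since $L_*$ preserves colimits, \eqref{eq:nat} identifies
  $\theta_n$ with the canonical map
  \[ \colim_k \, (\eG_k \otimes_{F'} \eH) \longrightarrow
     \bigl(\colim_k \eG_k\bigr) \otimes_{F'} \eH. \]
  This is an equivalence by Proposition~\ref{prop:gpd}.
\end{proof}

For the second part we recall the relevant notions from
\cite[\S 5]{GH}. This material enters only now that (i) is proved, so
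any use of (i) in its development causes no circularity.

\begin{defn}
  Let $E^n \in \Algd(\uV)$ be the image, under the unit $* \to \uV$, of
  the unique algebroid in $*$ with objects $\{0,\dots,n\}$. Maps
  $E^0 \to \eA$ are the same as objects of $\eA$. Write $\sim$ for the
  equivalence relation on $\pi_0 \ob\eA$ generated by $e(0) \sim e(1)$
  for maps $e \colon E^1 \to \eA$. A map $f \colon \eA \to \eA'$ is
  \emph{essentially surjective} if it is surjective on $\sim$-classes,
  and \emph{fully faithful} if it is an equivalence on Hom objects. The
  full subcategory $\Cat(\uV) \subseteq \Algd(\uV)$ consists of the
  \emph{complete} algebroids, those that are local for $E^1 \to E^0$.
\end{defn}

By \cite[Theorem 5.6.6]{GH}, the inclusion of $\Cat(\uV)$ has a left
adjoint $\ell$, called \emph{completion}, which exhibits $\Cat(\uV)$ as
the localization of $\Algd(\uV)$ at the maps that are fully faithful and
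essentially surjective.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  Let $\eB \in \Algd(\uW)$ be any algebroid, and let
  $f \colon \eA \to \eA'$ be fully faithful and essentially surjective.
  By \eqref{eq:homs}, $f \otimes_F \id_{\eB}$ is fully faithful. Since
  $F$ is monoidal, we have $E^1 \otimes_F E^0 \simeq E^1$. Tensoring
  maps $E^1 \to \eA'$ with an object $b \colon E^0 \to \eB$ therefore
  shows that $x \sim x'$ in $\eA'$ implies $(x,b) \sim (x',b)$ in
  $\eA' \otimes_F \eB$. Hence $f \otimes_F \id_{\eB}$ is also
  essentially surjective.

  It follows that
  $\Phi := \ell(- \otimes_F \eB) \colon \Algd(\uV) \to \Cat(\uU)$
  factors through the localization $\Cat(\uV)$, and so inverts the
  completion maps $\eA \to \ell\eA$. By (i), $\Phi$ preserves colimits.
  A colimit in $\Cat(\uV)$ is the completion of the colimit in
  $\Algd(\uV)$, so the restriction of $\Phi$ to $\Cat(\uV)$ preserves
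  colimits too.
\end{proof}

Finally, we record the consequence for monoidal structures. Let $\uO$ be
an $\infty$-operad and $\uV$ an $\uO$-algebra in monoidal
$\infty$-categories. Then $\Algd(\uV)$ and $\Cat(\uV)$ are
$\uO$-monoidal \cite[\S\S 4.3, 5.7]{GH}. An operation that acts on $\uV$
by $F \colon \uV_1 \times \dots \times \uV_n \to \uV_0$ acts on
algebroids by $F_*(\eA_1 \boxtimes \dots \boxtimes \eA_n)$, and on
complete algebroids by the completion of this.

\begin{cor}
  If $\uV$ is a cocomplete $\uO \otimes \mathbb{E}_1$-monoidal
  $\infty$-category that is compatible with small colimits, then the
  $\uO$-monoidal $\infty$-categories $\Algd(\uV)$ and $\Cat(\uV)$ are
  compatible with small colimits.
\end{cor}

\begin{proof}
  Let $F$ be as above, with $n \geq 1$. By symmetry we need only
  consider the first variable. Let $\uW$ be the cocomplete tensor
  product $\uV_2 \otimes \dots \otimes \uV_n$ \cite[\S 4.8.1]{HA}, which
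  is $\Spc$ if $n = 1$. Then $F$ factors through a bilinear functor
  $F' \colon \uV_1 \times \uW \to \uV_0$. Thus
  \[ F_*(- \boxtimes \eA_2 \boxtimes \dots \boxtimes \eA_n) \simeq
     - \otimes_{F'} \eB, \]
  where $\eB \in \Algd(\uW)$ is the image of
  $\eA_2 \boxtimes \dots \boxtimes \eA_n$. Now apply
  Theorem~\ref{thm:main}, noting that the proof of (ii) did not require
  $\eB$ to be complete.
\end{proof}

\end{document}
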